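\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\def\forkindep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\def\phi{\varphi}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title{Exact Saturation for Simple Theories, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove in ZFC that every countable simple unstable theory has PC-exact saturation at every cardinal of uncountable cofinality, and that for the random graph a regular ultrapower witnesses this.
\end{abstract}

A structure is \emph{exactly $\kappa$-saturated} if it is $\kappa$-saturated but not $\kappa^+$-saturated. A complete theory $T$ has \emph{exact saturation at $\kappa$} if it has such a model. It has \emph{PC-exact saturation at $\kappa$} if every consistent $T_1 \supseteq T$ with $|T_1| = |T|$ has a model whose reduct to the language of $T$ is exactly $\kappa$-saturated. The second notion belongs with Keisler's order and the interpretability order: as in an ultrapower, types of $T$ have to be realized and omitted while an arbitrary expansion is carried along. The interesting case is that of singular $\kappa$. There, for instance, every $\kappa$-saturated dense linear order is already $\kappa^+$-saturated.

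Kaplan, Shelah and Simon proved in \cite{KSS} that a simple theory $T$ has exact saturation at a singular $\kappa$ with $\cf(\kappa) > |T|$, provided that $2^\kappa = \kappa^+$ and $\square_\kappa$ hold. Malliaris and Shelah connected the PC version with $SOP_2$ in \cite{CSP}, and asked whether the random graph has PC-exact saturation at singular cardinals. Kaplan, Ramsey and Shelah \cite{KRS} gave a positive answer for all simple unstable theories, again under additional set-theoretic hypotheses on $\kappa$. Under such hypotheses they also characterized the supersimple and the supershort theories by what happens at countable cofinality.

We show that no set-theoretic hypotheses are needed. If $T$ is simple and unstable, $\kappa > |T|$ is singular, and either $\cf(\kappa) > |T|$ or $T$ is supersimple, then $T$ has PC-exact saturation at $\kappa$, and the expansion $T_1$ may have any cardinality. For countable simple unstable $T$ this determines all the uncountable cardinals at which $T$ has PC-exact saturation. For the random graph we get more: whenever $\cf(\kappa) > \aleph_0$, some regular ultrapower is exactly $\kappa$-saturated. Thus the least size of a type omitted in a regular ultrapower can be singular. We do not decide whether non-simple theories without $SOP_2$ have PC-exact saturation at singular cardinals, nor whether ultrapowers suffice for all simple unstable theories.

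Our ultrapower construction borrows a device from the argument by which Ulrich \cite{Ulrich} saturates Casanovas' theory, following \cite{DividingLine}. There, a small base for the type is held fixed, and the rest of the type is realized freely, by writing its truth values on fresh coordinates indexed by least representatives of the parameters. We use such coordinates for the random graph. Throughout, we realize types in the presence of a group of symmetries, so that each realization breaks only a few of them. The plan of omitting a type over a long indiscernible sequence comes from \cite{KSS} and \cite{KRS}. Realizing types of a simple theory while preserving symmetry is also the method of Malliaris and Shelah in \cite{NewLook}, who work with generalized Ehrenfeucht--Mostowski models. The point of our version is that the inductive hypothesis has finite character, so limit stages cost nothing and the construction can have any length.

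We begin with the facts that we quote. For a set $X$, let $\mathcal{B}_X$ be the Boolean completion of the poset of finite partial functions from $X$ to $\omega$; this is $\mathcal{B}_{X, \aleph_0, \aleph_0}$ in \cite{Ulrich}. Write $[x = n]$ for the element given by the condition $\{(x,n)\}$. If $Y \subseteq X$ then $\mathcal{B}_Y$ is a complete subalgebra of $\mathcal{B}_X$, and every element of $\mathcal{B}_X$ lies in $\mathcal{B}_Y$ for some countable $Y$. A filter $\mathcal{D}$ on $\lambda$ is \emph{regular} if it has a point-finite subfamily of size $\lambda$. It is \emph{good} if for every family $(E_s : s \in [\lambda]^{<\aleph_0})$ from $\mathcal{D}$ which decreases as $s$ increases, there are $E'_\gamma \in \mathcal{D}$ with $\bigcap_{\gamma \in s} E'_\gamma \subseteq E_s$ for all nonempty $s$. The following is the existence theorem behind separation of variables in \cite{DividingLine}.

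\begin{theorem}\label{Separation}
Suppose $\lambda$ is infinite and $|X| = 2^\lambda$. Then there is a surjective homomorphism $\mathbf{j}: \mathcal{P}(\lambda) \to \mathcal{B}_X$ such that $\mathbf{j}^{-1}(1)$ is a regular good filter.
\end{theorem}

We use the basic properties of nonforking in simple theories freely, including local character and the independence theorem of Kim and Pillay \cite{KimPillay}:

\begin{theorem}\label{Independence}
Suppose $T$ is simple, $M \models T$, $M \subseteq A \cap B$ and $A \forkindep_M B$. If $p \in S(A)$ and $q \in S(B)$ do not fork over $M$ and agree on $M$, then they have a common extension in $S(A \cup B)$ which does not fork over $M$.
\end{theorem}

Now fix an uncountable cardinal $\kappa$. Let $G$ be the group of all sequences $g = (g_\alpha : \alpha < \kappa)$ of automorphisms of $(\mathbb{Q}, <)$ in which all but finitely many terms are the identity. For $J \subseteq \kappa$ let $G_J = \{g \in G : g_\alpha = \mathrm{id} \mbox{ for all } \alpha \notin J\}$, and write $G_\alpha$ for $G_{\{\alpha\}}$. When $J$ and $J'$ are disjoint, $G_J$ and $G_{J'}$ commute.

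\begin{definition}
Suppose $G$ acts on a set $Z$. An element $z \in Z$ is \emph{tame} if for every finite $F \subseteq \kappa$ there is a finite $R \subseteq \mathbb{Q}$ such that $gz = z$ whenever $g \in G_F$ and each $g_\alpha$ fixes $R$ pointwise. The action is tame if every element is.
\end{definition}

The tame elements form a $G$-invariant set. If $G$ acts on a Boolean algebra by automorphisms, they form a subalgebra.

The next two lemmas are versions of the extreme amenability of $\mathrm{Aut}(\mathbb{Q}, <)$, due to Pestov \cite{Pestov}; the use of Ramsey's theorem to find invariant ultrafilters goes back to Halpern \cite{Halpern}.

\begin{lemma}\label{Ramsey}
Suppose $G$ acts tamely on $Z$, and $Z$ is colored with finitely many colors. Let $F \subseteq \kappa$ be finite, and let $z_k \in Z$ and $g^k \in G_F$ for $k < n$. Then there is $h \in G_F$ such that for each $k < n$, the elements $hz_k$ and $hg^k z_k$ have the same color.
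\end{lemma}
\begin{proof}
Choose one finite $R$ which witnesses the tameness of every $z_k$ for $F$. For $h \in G_F$, the element $hz_k$ depends only on $(h_\alpha[R] : \alpha \in F)$. So each $k$ induces a finite coloring of $([\mathbb{Q}]^{|R|})^F$. Let $R'$ be a finite set containing $R$ and all of the $g^k_\alpha[R]$. By the finite product Ramsey theorem there are $Q_\alpha \subseteq \mathbb{Q}$ of size $|R'|$, for $\alpha \in F$, such that each of these colorings is constant on $\prod_{\alpha \in F} [Q_\alpha]^{|R|}$. Take $h \in G_F$ with $h_\alpha[R'] = Q_\alpha$ for $\alpha \in F$.
\end{proof}

\begin{lemma}\label{Invariant}
Suppose $G$ acts tamely on a Boolean algebra by automorphisms. Then every $G$-invariant proper filter extends to a $G$-invariant ultrafilter.
\end{lemma}
\begin{proof}
By compactness of the Stone space, it is enough to find an ultrafilter $\mathcal{V}$ extending the filter and satisfying finitely many conditions of the form $\mathbf{a}_k \in \mathcal{V} \leftrightarrow g^k \mathbf{a}_k \in \mathcal{V}$. Take any ultrafilter $\mathcal{V}_0$ extending the filter, and color elements by membership in $\mathcal{V}_0$. If $h$ is given by Lemma~\ref{Ramsey}, then $\mathcal{V} = h^{-1}\mathcal{V}_0$ works.
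\end{proof}

For the random graph, the following lemma is what supplies a small base.

\begin{lemma}\label{Apart}
Suppose $G$ acts tamely on $Z$, and $z, z' \in Z$ are distinct. Then there is a finite $F \subseteq \kappa$ such that $g'z \neq z'$ for all $g' \in G_{\kappa \setminus F}$.
\end{lemma}
\begin{proof}
If $z' \notin Gz$ take $F = \emptyset$. Otherwise choose a finite $F$ and $g \in G_F$ with $gz = z'$. Suppose that also $g'z = z'$ for some $g' \in G_{\kappa \setminus F}$. For every $h \in G_F$ we have $g'hz = hz' = hgz \neq hz$. So $g'$ permutes the orbit $G_F z$ without fixed points, and we can color this orbit with three colors so that $y$ and $g'y$ always get different colors. Then $hz$ and $hgz$ get different colors for all $h \in G_F$, contradicting Lemma~\ref{Ramsey}.
\end{proof}

We next describe the sets on which $G$ will act. Let $e: \kappa \to [\mathbb{Q}]^2$ be constant with value $\{0,1\}$, and let $W$ be the set of all $w: \kappa \to [\mathbb{Q}]^2$ which agree with $e$ outside a finite set. Then $G$ acts transitively on $W$. For each $u \in [\mathbb{Q}]^2$ fix an automorphism $\sigma_u$ of $(\mathbb{Q}, <)$ taking $\{0,1\}$ to $u$, with $\sigma_{\{0,1\}} = \mathrm{id}$, and put $\tau_w = (\sigma_{w(\alpha)} : \alpha < \kappa) \in G$. So $\tau_w e = w$, and if $w$ and $w'$ agree on $J$ then $\tau_{w'}^{-1} \tau_w \in G_{\kappa \setminus J}$.

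\begin{definition}
A \emph{labelled set} is a set $X \supseteq \kappa \times 2$ together with a label $S(x) \subseteq \kappa$ for each $x \in X$. We write $c_\alpha = (\alpha, 0)$ and $d_\alpha = (\alpha, 1)$, and require $S(c_\alpha) = S(d_\alpha) = \{\alpha\}$. Let $X^*$ be the disjoint union of $\kappa \times \mathbb{Q}$ and
$$\{(x, w \rest S(x)) : x \in X \setminus (\kappa \times 2),\ w \in W\}.$$
Let $G$ act on $X^*$ by $g(\alpha, q) = (\alpha, g_\alpha q)$ and $g(x, w \rest S(x)) = (x, (gw) \rest S(x))$. We regard $X$ as a subset of $X^*$ by identifying each $x \notin \kappa \times 2$ with $(x, e \rest S(x))$.
\end{definition}

This action is tame, and $X^* = GX$. For $x \in X$, the point $gx$ depends only on $(ge) \rest S(x)$; in particular $G_\alpha$ fixes every conjugate of $x$ when $\alpha \notin S(x)$. Both of our types will be omitted because of the following observation.

\begin{itemize}
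\item[$(\dagger)$] If $Y \subseteq X$ and $\alpha \notin \bigcup_{y \in Y} S(y)$, then some $g \in G$ fixes $Y$ pointwise and takes $c_\alpha$ to $d_\alpha$.
\end{itemize}

We treat ultrapowers first. Given a labelled set $X$, the group $G$ acts on $\mathcal{B}_{X^*}$; let $\mathcal{C}_X$ be the subalgebra of tame elements. It contains $\mathcal{B}_{g^0 X \cup \cdots \cup g^n X}$ for all $g^0, \ldots, g^n \in G$, and so in particular it contains $\mathcal{B}_X$. By a \emph{$\chi$-partition} we mean a sequence $r = (r(\delta) : \delta < \chi)$ of pairwise disjoint elements, possibly zero, with join $1$. For two such put $\|r = r'\| = \bigvee_{\delta} (r(\delta) \wedge r'(\delta))$.

\begin{lemma}\label{GraphStep}
Suppose $X$ is a labelled set, $\mathcal{V}$ is a $G$-invariant ultrafilter on $\mathcal{C}_X$, and $\chi$ is infinite. For $\gamma < \chi$ let $r_\gamma$ be a $\chi$-partition in $\mathcal{B}_X$ and let $i_\gamma < 2$. Suppose $\|r_\gamma = r_{\gamma'}\| \notin \mathcal{V}$ whenever $i_\gamma \neq i_{\gamma'}$. Then there are:
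\begin{itemize}
\item a labelled set $X'$, obtained from $X$ by adding $\chi$ points with labels of size at most $\chi$;
\item a $G$-invariant ultrafilter $\mathcal{V}' \supseteq \mathcal{V}$ on $\mathcal{C}_{X'}$;
\item elements $\mathbf{b}_\gamma \in \mathcal{V}' \cap \mathcal{B}_{X'}$ such that $\mathbf{b}_\gamma \wedge \mathbf{b}_{\gamma'} \wedge \|r_\gamma = r_{\gamma'}\| = 0$ whenever $i_\gamma \neq i_{\gamma'}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ be the set of all $gr_\gamma$, where we identify $r$ with $r'$ if $\|r = r'\| \in \mathcal{V}$. Since $\mathcal{V}$ is invariant, $G$ acts on $Z$, and the action is tame. Apply Lemma~\ref{Apart} to each pair $r_\gamma, r_{\gamma'}$ with $i_\gamma \neq i_{\gamma'}$, and let $S$ be the union of the resulting finite sets. Then $|S| \leq \chi$, and
\begin{equation}\label{Unequal}
\|\tau_w r_\gamma = \tau_{w'} r_{\gamma'}\| \notin \mathcal{V} \quad \mbox{whenever } i_\gamma \neq i_{\gamma'} \mbox{ and } w \rest S = w' \rest S.
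\end{equation}
Form $X'$ by adding points $x_\delta$ for $\delta < \chi$, all with label $S$, and put
$$\mathbf{b}_\gamma = \bigvee_{\delta < \chi} \big( r_\gamma(\delta) \wedge [x_\delta = i_\gamma] \big).$$
The required disjointness is immediate. Every conjugate of $\mathbf{b}_\gamma$ has the form $\tau_w \mathbf{b}_\gamma$. So by Lemma~\ref{Invariant}, it suffices to check that $\mathbf{a} \wedge \bigwedge_{k<n} \tau_{w_k} \mathbf{b}_{\gamma_k} \neq 0$ for all $\mathbf{a} \in \mathcal{V}$, $w_k \in W$ and $\gamma_k < \chi$.

By (\ref{Unequal}), after shrinking $\mathbf{a}$ within $\mathcal{V}$ we may assume that it is disjoint from $\|\tau_{w_k} r_{\gamma_k} = \tau_{w_l} r_{\gamma_l}\|$ whenever $i_{\gamma_k} \neq i_{\gamma_l}$ and $w_k \rest S = w_l \rest S$. Choose ordinals $\delta_k$ and a finite condition on $X^*$ lying below $\mathbf{a}$ and below each $\tau_{w_k} r_{\gamma_k}(\delta_k)$. If $\tau_{w_k} x_{\delta_k} = \tau_{w_l} x_{\delta_l}$, then $\delta_k = \delta_l$ and $w_k \rest S = w_l \rest S$, and hence $i_{\gamma_k} = i_{\gamma_l}$. So we can extend the condition by giving each $\tau_{w_k} x_{\delta_k}$ the value $i_{\gamma_k}$. The extension lies below $\mathbf{a}$ and below each $\tau_{w_k} \mathbf{b}_{\gamma_k}$.
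\end{proof}

\begin{theorem}\label{Ultrapower}
Suppose $\cf(\kappa) > \aleph_0$ and $\lambda \geq \kappa$. Then there is a regular ultrafilter $\mathcal{U}$ on $\lambda$ such that for every model $M$ of the theory of the random graph, $M^\lambda/\mathcal{U}$ is exactly $\kappa$-saturated.
\end{theorem}
\begin{proof}
Start with the labelled set $\kappa \times 2$. The elements $\bigvee_{m \neq n} ([y = m] \wedge [y' = n])$, for distinct $y, y' \in \kappa \times \mathbb{Q}$, generate an invariant proper filter; extend it to an invariant ultrafilter on $\mathcal{C}_{\kappa \times 2}$. Now perform $\lambda^+$ rounds. In each round, list all the data $(\chi, (r_\gamma, i_\gamma : \gamma < \chi))$ with $\chi < \kappa$ which satisfy the hypothesis of Lemma~\ref{GraphStep} at the start of the round, and apply that lemma to them in turn. There are at most $2^\lambda$ such data, and by allowing repetitions we use a list of length exactly $2^\lambda$. At every limit stage, including the last, take the union of the labelled sets and use Lemma~\ref{Invariant} to extend the union of the ultrafilters.

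We end with a labelled set $X$ of size $2^\lambda$, all of whose labels have size less than $\kappa$, and an invariant ultrafilter $\mathcal{V}$ on $\mathcal{C}_X$. Take $\mathbf{j}: \mathcal{P}(\lambda) \to \mathcal{B}_X$ from Theorem~\ref{Separation}, let $\mathcal{D} = \mathbf{j}^{-1}(1)$, and let $\mathcal{U} = \mathbf{j}^{-1}(\mathcal{V} \cap \mathcal{B}_X)$. This is a regular ultrafilter. For $f, f' \in M^\lambda$ write $\|f = f'\|$ for $\mathbf{j}(\{t : f(t) = f'(t)\})$, and similarly for the edge relation $R$.

First we check $\kappa$-saturation. Let $\chi < \kappa$ be infinite, and let $f_\gamma \in M^\lambda$ and $i_\gamma < 2$ for $\gamma < \chi$, with $f_\gamma/\mathcal{U} \neq f_{\gamma'}/\mathcal{U}$ whenever $i_\gamma \neq i_{\gamma'}$. By quantifier elimination, we must find a vertex, distinct from all of the $f_\gamma/\mathcal{U}$, which is adjacent to $f_\gamma/\mathcal{U}$ just when $i_\gamma = 1$. Put
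$$r_\gamma(\delta) = \|f_\gamma = f_\delta\| \wedge \neg \bigvee_{\delta' < \delta} \|f_\gamma = f_{\delta'}\|.$$
Then $r_\gamma$ is a $\chi$-partition, naming the least index equivalent to $\gamma$, and $\|r_\gamma = r_{\gamma'}\| = \|f_\gamma = f_{\gamma'}\|$. These partitions involve at most $\lambda$ points of $X$, so they were treated in some round. Let $\mathbf{b}_\gamma$ be the resulting elements, and choose $B_\gamma \subseteq \lambda$ with $\mathbf{j}(B_\gamma) = \mathbf{b}_\gamma$. When $i_\gamma \neq i_{\gamma'}$, the set $\{t \in B_\gamma \cap B_{\gamma'} : f_\gamma(t) = f_{\gamma'}(t)\}$ is null modulo $\mathcal{D}$. Since $\mathcal{D}$ is good and regular, we can intersect each $B_\gamma$ with a member of $\mathcal{D}$ so that all of these sets become empty, and each $t$ belongs to only finitely many $B_\gamma$. Choose $f(t) \in M$ so that whenever $t \in B_\gamma$, we have $f(t) \neq f_\gamma(t)$, and $R(f(t), f_\gamma(t))$ holds iff $i_\gamma = 1$. Each $B_\gamma$ is in $\mathcal{U}$, so $f/\mathcal{U}$ is as desired.

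Now we omit a type. Fix distinct vertices $v_n \in M$ for $n < \omega$. For each $y \in \kappa \times 2$, lift the maximal antichain $([y = n] : n < \omega)$ to a partition of $\lambda$; this gives $f_y: \lambda \to \{v_n : n < \omega\}$ with $\|f_y = v_n\| = [y = n]$ for all $n$. By our choice of the initial filter, the elements $f_y/\mathcal{U}$ are pairwise distinct. Hence
$$\{R(x, f_{c_\alpha}/\mathcal{U}) \wedge \neg R(x, f_{d_\alpha}/\mathcal{U}) : \alpha < \kappa\}$$
is consistent. Given any $f \in M^\lambda$, put $\mathbf{z}_n = \|R(f, v_n)\|$, so that $\|R(f, f_y)\| = \bigvee_n (\mathbf{z}_n \wedge [y = n])$. All of the $\mathbf{z}_n$ lie in $\mathcal{B}_Y$ for one countable $Y \subseteq X$. As $\cf(\kappa) > \aleph_0$, there is $\alpha \notin \bigcup_{y \in Y} S(y)$. The element $g$ given by $(\dagger)$ takes $\|R(f, f_{c_\alpha})\|$ to $\|R(f, f_{d_\alpha})\|$. Since $\mathcal{V}$ is invariant, $f/\mathcal{U}$ does not realize the type.
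\end{proof}

We turn to arbitrary simple theories. Until the end of Theorem~\ref{PC}, let $T$ be a complete simple theory in the language $L$, and suppose that $\kappa > |T|$ is singular, of cofinality $\mu$. Let $T_1 \supseteq T$ be a consistent theory in a language $L_1$ of any size. We may assume that $T_1$ is complete and has Skolem functions. We work in a monster model of $T_1$, and write $\Sk$ for Skolem hull. Forking always refers to the reduct to $L$.

Fix an increasing sequence $(\lambda_j : j < \mu)$ of regular cardinals with supremum $\kappa$, and partition $\kappa$ into sets $I_j$ with $|I_j| = \lambda_j$.

\begin{definition}
A \emph{graded set} is a labelled set $X$ in which each $x$ has a \emph{level} $\ell(x) < \mu$, such that $I_j \subseteq S(x)$ for $j < \ell(x)$, and $|I_j \cap S(x)| < \lambda_j$ for $j \geq \ell(x)$. The points $c_\alpha$ and $d_\alpha$ have level $0$.

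Regard the points of $X^*$ as variables, so that $G$ acts on $L_1$-formulas. A set $\Sigma$ of $L_1$-formulas with variables from $X$ is \emph{symmetric} if $\bigcup_{g \in G} g\Sigma$ is consistent with $T_1$.
\end{definition}

Symmetry has finite character. By Lemma~\ref{Invariant}, applied to the algebra of formulas modulo $T_1$, a symmetric $\Sigma$ is contained in a complete $G$-invariant type in the variables $X^*$. In particular $\Sigma$ extends to a complete symmetric type in the variables $X$. If we realize the invariant type, then $G$ acts by automorphisms on the Skolem hull of the realization.

For a general simple theory, the conjugates of a type need not be jointly consistent, as they were in Lemma~\ref{GraphStep}. The levels let us move the conjugates of its parameters until they form an independent tree of models, to which Theorem~\ref{Independence} applies.

\begin{lemma}\label{SimpleStep}
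Suppose $X$ is graded, $\Sigma$ is a complete symmetric type in the variables $X$, and $N$ is the Skolem hull of a realization of $\Sigma$. Let $p(\overline{y})$ be a partial $L$-type in finitely many new variables, over a subset of $N$ of size less than $\kappa$. Suppose $p$ does not fork over some $C \subseteq N$ with $|C| < \mu$. Write the parameters of $p$ as terms in $X$. Then the variables $\overline{y}$ can be given labels and levels so that $X \cup \overline{y}$ is graded and $\Sigma \cup p$ is symmetric.
\end{lemma}
\begin{proof}
Extend the given realization of $\Sigma$ to a realization of a complete invariant type in $X^*$. Until we define a new assignment below, each variable in $X^*$ also denotes its value under this realization. Let $N^* = \Sk(X^*)$, and for $j < \mu$ let
$$N_j = \Sk(\{gx : g \in G,\ x \in X,\ \ell(x) \leq j\}).$$
These models are $G$-invariant and increasing, with union $N^*$. Each element of $N_j$ is moved by $G_\alpha$ for fewer than $\lambda_j$ many $\alpha \in I_j$.

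Choose $A \subseteq N^*$ of size less than $\kappa$, containing $C$ and the parameters of $p$, such that for all $j < \mu$,
\begin{equation}\label{Closed}
A \cap N_j \mbox{ is an $L$-elementary submodel of } N_j, \quad \mbox{and} \quad A \forkindep_{A \cap N_j} N_j.
\end{equation}
This is done by closing off in $\omega$ steps, using L\"owenheim--Skolem and local character for each $j$ and each finite tuple; the size stays below $\kappa$ because $|T| + \mu < \kappa$. Choose $i < \mu$ with $C \subseteq N_i$ and $|A| < \lambda_i$. Extend $p$ to a complete $L$-type $q$ over $A$ which does not fork over $C$. Give each variable in $\overline{y}$ the level $i$ and the label
$$S = \bigcup_{j < i} I_j \ \cup \ \bigcup_{j \geq i} \{\alpha \in I_j : G_\alpha \mbox{ moves some element of } A \cap N_j\}.$$
Since $\lambda_j$ is regular and greater than $|A|$ for $j \geq i$, this makes $X \cup \overline{y}$ graded.

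Fix a finite $F \subseteq \kappa$, and let $W_F$ be the set of $w \in W$ which agree with $e$ outside $F$. By compactness it is enough to satisfy $\bigcup_{w \in W_F} \tau_w(\Sigma \cup p)$. From now on $w$ ranges over $W_F$. Let $j_1 < \cdots < j_n$ list the $j$ such that $I_j$ meets $F$. For $k \leq n$ let $F_k = F \cap (I_{j_1} \cup \cdots \cup I_{j_k})$, so $F_0 = \emptyset$ and $F_n = F$. Put
$$X_k = \{x \in X : \ell(x) \leq j_{k+1}\}, \qquad A_k = A \cap N_{j_{k+1}} \qquad \mbox{for } k < n,$$
and put $X_n = X$ and $A_n = A$. Each $A_k$ is a model of $T$. If $k \geq 1$ and $x \notin X_{k-1}$, then $F_k \subseteq S(x)$.

For $\eta: F_k \to [\mathbb{Q}]^2$, define
$$M_\eta = \Sk\Big(\bigcup_{w \supseteq \eta} \tau_w(X_k \cup A_k)\Big), \qquad \mbox{and if } k \geq 1, \qquad K_\eta = \Sk\Big(\bigcup_{w \supseteq \eta} \tau_w(X_{k-1} \cup A_{k-1})\Big).$$
Writing $\eta^- = \eta \rest F_{k-1}$, we have $K_\eta \subseteq M_\eta \cap M_{\eta^-} \cap N_{j_k}$. Well-order all of these $\eta$ so that those with smaller domain come first. We choose $L_1$-elementary maps $f_\eta$ with domain $M_\eta$, by induction. Let $f_\emptyset$ be the identity. For $\eta \neq \emptyset$, let $Z_\eta$ be the union of the ranges of the earlier maps. Choose $f_\eta$ extending $f_{\eta^-} \rest K_\eta$ so that the $L_1$-type of $f_\eta(M_\eta)$ over $Z_\eta$ is finitely satisfiable in $f_\eta(K_\eta)$. This is possible because $K_\eta$ is a model. The $L$-type is then finitely satisfiable as well, so
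\begin{equation}\label{Coheir}
f_\eta(M_\eta) \forkindep_{f_\eta(K_\eta)} Z_\eta.
\end{equation}

We can now define the new assignment on the conjugates of $X$. Given $x \in X$, let $k$ be least with $x \in X_k$, and send the variable $\tau_w x$ to $f_{w \rest F_k}(\tau_w x)$. This is well defined. Indeed, if $k = 0$ it is the old value, and if $k \geq 1$ then the variable $\tau_w x$ determines both $x$ and $w \rest S(x)$, and hence determines $w \rest F_k$. Also $f_{w \rest F_k}(\tau_w x) = f_{w \rest F}(\tau_w x)$, since $\tau_w x \in K_{w \rest F_l}$ for all $l > k$. As $f_{w \rest F} \circ \tau_w$ is elementary, the new assignment satisfies each $\tau_w \Sigma$. It also sends the parameters of $\tau_w p$ to the images of the parameters of $p$ under $f_{w \rest F} \circ \tau_w$.

It remains to assign the tuples $\tau_w \overline{y}$. Two of them are equal if the corresponding $w$'s agree on $S$, and otherwise they are disjoint. So fix a set $\Xi \subseteq W_F$ consisting of all $w$ with one given restriction to $S$. We must show that the types $(f_{w \rest F} \circ \tau_w)(q)$, for $w \in \Xi$, are jointly consistent.

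Let $m$ be the number of $j_k$ which are less than $i$. Then $F_m \subseteq S$ and $C \subseteq A_m$. Let $\mathcal{T} = \{w \rest F_k : w \in \Xi,\ m \leq k \leq n\}$; this is a tree with a single root $\rho$. For $\eta = w \rest F_k \in \mathcal{T}$, where $w \in \Xi$, put
$$h_\eta = (f_\eta \circ \tau_w) \rest A_k, \qquad D_\eta = h_\eta(A_k), \qquad q_\eta = h_\eta(q \rest A_k).$$
The map $h_\eta$ does not depend on the choice of $w$. For two choices differ only at points $\alpha \in F \setminus (F_k \cup S)$. Such an $\alpha$ lies in $I_j \setminus S$ for some $j \geq j_{k+1} \geq i$, so $G_\alpha$ fixes $A_k \subseteq A \cap N_j$ pointwise. Further, if $\eta \neq \rho$ then $h_\eta$ extends $h_{\eta^-}$, because $\tau_w A_{k-1} \subseteq K_\eta$. Thus the $D_\eta$ form a tree of models of $T$, the $q_\eta$ increase along the tree, and no $q_\eta$ forks over $D_\rho$.

Suppose $\eta = w \rest F_k \neq \rho$, with $w \in \Xi$. By (\ref{Closed}) and the invariance of $N_{j_k}$, we have $\tau_w A_k \forkindep_{\tau_w A_{k-1}} N_{j_k}$, and hence $\tau_w A_k \forkindep_{\tau_w A_{k-1}} K_\eta$. Applying $f_\eta$ gives $D_\eta \forkindep_{D_{\eta^-}} f_\eta(K_\eta)$. By (\ref{Coheir}) and transitivity,
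\begin{equation}\label{Tree}
D_\eta \forkindep_{D_{\eta^-}} Z_\eta.
\end{equation}

Now go through $\mathcal{T}$ in our well-order, starting from $q_\rho$. We maintain a complete $L$-type over the union $D$ of the models seen so far, which extends the types seen so far and does not fork over $D_\rho$. At limits take unions. When we reach $\eta$, we have $D_{\eta^-} \subseteq D \subseteq Z_\eta$, and both the current type and $q_\eta$ are nonforking extensions of $q_{\eta^-}$. By (\ref{Tree}) and Theorem~\ref{Independence}, they have a common extension which does not fork over $D_{\eta^-}$, and so by transitivity does not fork over $D_\rho$. The final type contains $q_{w \rest F}$ for every $w \in \Xi$, as required.
\end{proof}

\begin{theorem}\label{PC}
Suppose $T$ is simple and unstable, $\kappa > |T|$ is singular, and $T_1 \supseteq T$ is consistent. Then $T_1$ has a model whose reduct $M$ to the language of $T$ satisfies the following.
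\begin{enumerate}
\item $M$ realizes every partial type, in finitely many variables and over fewer than $\kappa$ parameters, which does not fork over some subset of $M$ of size less than $\cf(\kappa)$.
\item For some formula $\phi$, $M$ omits a $\phi$-type over a set of size $\kappa$.
\end{enumerate}
In particular, if $\cf(\kappa) > |T|$ or $T$ is supersimple, then $T$ has PC-exact saturation at $\kappa$.
\end{theorem}
\begin{proof}
A simple unstable theory has the independence property \cite{Shelah}. So there are an $L$-formula $\phi(\overline{x}, y)$ and an $L_1$-indiscernible sequence of elements, indexed by $\kappa \times \mathbb{Q}$ in the lexicographic order, over which every pattern of instances of $\phi$ and $\neg\phi$ is consistent. Since $G$ preserves this order, the type of the subsequence indexed by $\kappa \times 2$ is symmetric.

Starting from this type, perform $\kappa^+$ rounds. In each round, apply Lemma~\ref{SimpleStep} in turn to every partial type as in (1) over the model generated at the start of the round. After each application extend to a complete symmetric type, and at limits take unions. We obtain a graded set $X$ and a complete symmetric type in the variables $X$. Let $M$ be the reduct of the Skolem hull of a realization. Then (1) holds.

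The set $\{\phi(\overline{x}, c_\alpha) \wedge \neg\phi(\overline{x}, d_\alpha) : \alpha < \kappa\}$ is consistent. Any tuple $\overline{a}$ from $M$ is given by terms in a finite $Y \subseteq X$. If $j$ is at least the level of every point of $Y$, then there is $\alpha \in I_j \setminus \bigcup_{y \in Y} S(y)$. Our type is contained in a complete $G$-invariant type, so $(\dagger)$ gives $\phi(\overline{a}, c_\alpha) \leftrightarrow \phi(\overline{a}, d_\alpha)$. This proves (2). The last sentence follows by local character.
\end{proof}

Recall from \cite{KRS} that a simple theory is \emph{supershort} if every local type does not fork over a finite set. For such $T$ the model above realizes all local types over fewer than $\kappa$ parameters, whatever the cofinality of $\kappa$. So the local existence theorem of \cite{KRS} for unstable supershort theories also holds in ZFC. Likewise, stable theories have exact saturation at every $\kappa > |T|$ by Theorem 2.4 of \cite{KSS}. So the theorem of \cite{KSS} on simple theories quoted above holds without $2^\kappa = \kappa^+$ and without $\square_\kappa$.

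Finally, our restrictions on the cofinality are necessary for countable theories. The obstruction is the one found in \cite{KRS}, and we use their coding of countable sequences. We include the argument in order to cover ultrapowers too.

\begin{lemma}\label{Countable}
Suppose $T$ is countable and unstable, and $\kappa > \cf(\kappa) = \aleph_0$. Then no regular ultrapower of a countable model of $T$ is exactly $\kappa$-saturated. If $T$ is not supersimple, then $T$ does not have PC-exact saturation at $\kappa$.
\end{lemma}
\begin{proof}
Let $M \models T$ have universe $\omega$. Expand it by arithmetic and by its satisfaction relation, and let $N$ be a model of the theory of some further countable expansion. Suppose that the reduct of $N$ is $\kappa$-saturated.

We claim that any $\kappa$ nonstandard numbers in $N$ have a nonstandard lower bound. Let $\theta(\overline{x}, \overline{y})$ have the order property. By overspill, $N$ has a coded sequence $(\overline{a}_m : m \leq m_*)$ of nonstandard length such that for each $n \leq m_*$, some $\overline{x}$ satisfies $\theta(\overline{x}, \overline{a}_m)$ exactly for $m < n$. Let $H$ be a set of fewer than $\kappa$ nonstandard numbers; we may assume that $m_*$ is its largest element. By saturation, some $\overline{x}$ satisfies $\theta(\overline{x}, \overline{a}_m)$ for all standard $m$ and for no $m \in H$. The least $m$ at which $\theta(\overline{x}, \overline{a}_m)$ fails is a nonstandard lower bound for $H$. Given $\kappa$ numbers, split them into countably many smaller sets, bound each set, and then bound the bounds. This proves the claim.

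Now suppose in addition that every function from $\omega$ to $N$ is the restriction of a function definable in $N$ with parameters. We show that the reduct is $\kappa^+$-saturated. Write a type $p$ of size $\kappa$ as an increasing union of smaller types $p_n$, and choose a definable $\beta$ such that $\beta(n)$ realizes $p_n$ for each standard $n$. Each formula in $p$ holds of $\beta(n)$ for all large standard $n$. By overspill it holds of $\beta(n)$ for all nonstandard $n$ up to some nonstandard bound. By the claim, a single nonstandard $n$ is below all of these bounds, and then $\beta(n)$ realizes $p$.

The additional supposition holds when $N$ is a regular ultrapower, as then $N$ is $\aleph_1$-saturated. This proves the first statement. Suppose next that $T$ is not supersimple. By Proposition 3.5 of \cite{CR}, there are formulas $\psi_n(x, \overline{y}_n)$ and tuples $(\overline{b}_s : s \in \omega^{<\omega})$ such that the formulas $\psi_{|s|}(x, \overline{b}_s)$ are consistent along each branch, and pairwise inconsistent for incomparable $s$. Take $M$ containing these tuples, include the maps $n \mapsto \psi_n$ and $s \mapsto \overline{b}_s$ in the expansion, and let $T_1$ be its theory. Suppose $N \models T_1$ has $\kappa$-saturated reduct. Given $f: \omega \to N$, each $f \rest n$ is coded in $N$, and $\{\psi_n(x, \overline{b}_{f \rest n}) : n < \omega\}$ is realized by some $a \in N$. Using the satisfaction relation, define $\beta(n)$ to be the last entry of the unique $s$ of length $n+1$ with $\psi_{n+1}(a, \overline{b}_s)$, or $0$ if there is no such $s$. Then $\beta$ extends $f$, so the reduct of $N$ is $\kappa^+$-saturated.
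\end{proof}

\begin{theorem}
Let $\kappa$ be an uncountable cardinal.
\begin{itemize}
\item[(A)] A countable simple unstable theory $T$ has PC-exact saturation at $\kappa$ if and only if $\cf(\kappa) > \aleph_0$ or $T$ is supersimple.
\item[(B)] The countable random graph has an exactly $\kappa$-saturated regular ultrapower if and only if $\cf(\kappa) > \aleph_0$.
\end{itemize}
\end{theorem}
\begin{proof}
It is shown in Section 2 of \cite{KRS} that every unstable $T$ has PC-exact saturation at every regular $\kappa > |T|$. For singular $\kappa$, (A) follows from Theorem~\ref{PC} and Lemma~\ref{Countable}. Part (B) follows from Theorem~\ref{Ultrapower} and Lemma~\ref{Countable}.
\end{proof}

\end{document}
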